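\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bk}{\bm{k}}
\newcommand{\hT}{\hat T}
\newcommand{\hX}{\hat X}

\begin{document}

\title{Two-loop chiral logarithms in the strange quark helicity of the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the model-independent chiral constraints on the helicity-dependent strange quark distribution in the proton from one meson loop to two.
For every Mellin moment we derive the complete coefficient of the double logarithm $m^4\log^2m^2$ in chiral SU(3) effective theory, for any ratio of light to strange quark mass and without assuming that strangeness vanishes in the chiral limit.
The coefficient contains no parameters beyond those of the one-loop logarithm.
For the lowest moment it includes helicity carried by the mesons themselves, which is absent at one loop.
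Applied to the two-flavor isovector current, the same formulas reproduce all three terms of the known double logarithm in $g_A$.
We also obtain the double logarithm in the pion mass at fixed strange quark mass.
The near cancellation that makes the one-loop logarithm in the strange quark spin small does not recur at two loops.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The polarization of strange quarks has been part of the proton spin problem since the European Muon Collaboration measured the structure function $g_1$~\cite{EMC}.
Lattice QCD now resolves the lowest moment, with a recent value $\Delta s+\Delta\bar s=-0.0325(78)$~\cite{Barone}, but the dependence on the momentum fraction $x$ remains poorly known.
Chiral symmetry provides complementary information, since it fixes certain terms in the parton distribution functions (PDFs) that are nonanalytic in the quark masses.

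Wang {\it et al.}~\cite{Wang} computed $\Delta s(x)$ at one loop in chiral SU(3) effective theory.
They extracted the leading nonanalytic (LNA) term, of the form $m^2\log m^2$ in the meson mass $m$, and with a Pauli-Villars regulator found a lowest moment between $-0.0050$ and $-0.0025$.
A later one-loop calculation in a nonlocal theory gave almost the same range~\cite{He}.
One-loop logarithms had also been studied in the heavy baryon formalism, for axial charges~\cite{JM,SW} and for higher moments~\cite{ChenJi,CS,STY}.

Less is known at two loops, where the leading logarithm is again fixed by the lowest order Lagrangian~\cite{Weinberg}.
The double logarithm in the two-flavor isovector charge $g_A$ was studied by Bernard and Mei{\ss}ner~\cite{BM}, and corrected in a full two-loop calculation~\cite{BGGM}.
Two-loop graphs with four axial vertices were examined for their large-$N_c$ cancellations in Ref.~\cite{Keaton}.
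Higher logarithms have also been computed for the nucleon mass~\cite{BV} and for pion PDFs~\cite{KP}.
To our knowledge there is no two-loop result for the strange quark helicity, or for higher moments of any nucleon helicity distribution.

Here we derive the complete $m^4\log^2m^2$ term in all moments of $\Delta s$, with unequal $\pi$, $K$ and $\eta$ masses.
Like the LNA term, it is independent of the regulator and of higher order couplings.
We do not compute the terms that depend on those couplings, so the result is a constraint on the quark mass dependence and not a prediction of the physical value of $\Delta s$.

The Lagrangian and the twist-2 operators are specified in Secs.~\ref{sec:lag} and~\ref{sec:pdf}, and the two-loop graphs are evaluated for a general flavor structure in Sec.~\ref{sec:loops}.
Section~\ref{sec:NA} contains the comparison with $g_A$ and the main result, Eq.~(\ref{eq:main}).
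Its size is discussed in Sec.~\ref{sec:num}, and we conclude in Sec.~\ref{sec:concl}.
Two appendices give the three-meson integrals and the flavor factors.

\section{Effective Lagrangian}
\label{sec:lag}

We use the heavy baryon formulation~\cite{JM} in Euclidean time $\tau$, with $m_u=m_d$.
The chiral limit decay constant $f$, normalized so that $f_\pi\approx93$~MeV, is set to one in intermediate steps.
Let $u=\exp(i\phi^aT^a)$, with SU(3) generators $T^a$, and define $(\Phi v)^a=f^{abc}\phi^bv^c$.
Then $u^\dag\partial_\mu u=iT^a(e^a_\mu+\gamma^a_\mu)$, where
\begin{equation}
e_\mu=\frac{\sinh\Phi}{\Phi}\,\partial_\mu\phi,\qquad
\gamma_\mu=\frac{\cosh\Phi-1}{\Phi}\,\partial_\mu\phi .
\end{equation}
The lowest order Lagrangian is
\begin{equation}
\label{eq:L}
{\cal L}=\tfrac12e^a_\mu e^a_\mu+V(\phi)
+B^\dag\big(\partial_\tau+iT^a\gamma^a_\tau+X^{ia}e^a_i\big)B,
\qquad X^{ia}=\sigma^iG^a .
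\end{equation}
Here $V$ is the usual quark mass term, and on the octet $G^aB$ is the traceless part of $D\{T^a,B\}+F[T^a,B]$.
The baryon vertices needed below are the axial vertex $X^{ia}\partial_i\phi^a$, the Weinberg-Tomozawa (WT) vertex $\frac i2f^{abc}T^a\phi^b\partial_\tau\phi^c$, and the cubic vertex $\frac16X^{ia}(\Phi^2\partial_i\phi)^a$.
We abbreviate
\begin{equation}
g_\pi=D+F,\qquad g_\eta=3F-D,\qquad g_\Lambda=D+3F,\qquad g_\Sigma=D-F .
\end{equation}
The squared couplings for $N\to N\pi$, $N\eta$, $\Lambda K$ and $\Sigma K$, summed over charges, are
\begin{equation}
c_\pi=\tfrac34g_\pi^2,\qquad c_\eta=\tfrac1{12}g_\eta^2,\qquad
c_\Lambda=\tfrac1{12}g_\Lambda^2,\qquad c_\Sigma=\tfrac34g_\Sigma^2 .
\end{equation}

The chiral limit is taken at a fixed ratio of quark masses.
With lowest order meson masses $m_a$, and $m$ any nonzero one of them, we write
\begin{equation}
\ell_a=\frac{m_a^2}{(4\pi f)^2}\,L,\qquad L=\log\frac{m^2}{\mu^2},\qquad
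\ell_\eta=\tfrac13(4\ell_K-\ell_\pi).
\end{equation}
The logarithmic one-loop mass shifts $\delta m_a^2$ are known~\cite{GL}.
In terms of $\delta_a=\delta m_a^2\,L/(4\pi f)^2$ they read
\begin{equation}
\label{eq:delta}
\begin{gathered}
\delta_\pi=\ell_\pi\big(\tfrac12\ell_\pi-\tfrac16\ell_\eta\big),\qquad
\delta_K=\tfrac13\ell_K\ell_\eta,\\
\delta_\eta=\ell_\eta\big(\ell_K-\tfrac23\ell_\eta\big)
+\ell_\pi\big(\tfrac13\ell_K-\tfrac12\ell_\pi+\tfrac16\ell_\eta\big).
\end{gathered}
\end{equation}
The quartic term $-\frac16(\Phi\partial_\mu\phi)^2$ in Eq.~(\ref{eq:L}) changes the residue of the meson propagator by $\delta Z_a=\frac13\sum_{bc}\ell_b(f^{abc})^2$, so that $\delta Z_K=\frac14(\ell_\pi+2\ell_K+\ell_\eta)$.
For two flavors, $\delta_\pi=\frac12\ell_\pi^2$ and $\delta Z_\pi=\frac23\ell_\pi$.

The decuplet--octet mass difference $\Delta_T$ remains finite in the chiral limit.
The decuplet can therefore be integrated out, which renormalizes the couplings of the octet theory and leaves the form of the leading logarithms unchanged.
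The opposite limit, $\Delta_T=0$, is treated in Sec.~\ref{ssec:other}.

\section{Parton distributions in the nucleon}
\label{sec:pdf}

The moments
\begin{equation}
\langle x^{n-1}\rangle_{\Delta s}
=\int_0^1dx\,x^{n-1}\big[\Delta s(x)+(-1)^{n-1}\Delta\bar s(x)\big]
\end{equation}
are forward matrix elements of axial twist-2 operators.
These are matched to hadronic operators with the same symmetries~\cite{ChenJi,Wang}.

\subsection{Baryonic operators}

At lowest order there are axial vector operators even in $\phi$ and vector (Kroll-Ruderman) operators odd in $\phi$.
In the static limit the latter are pseudoscalars, and their expectation values vanish by parity at any number of loops.
For a proton at the origin polarized along the 3-axis, the former become
\begin{equation}
\label{eq:O}
O(\phi)=\cos(\phi^a\hT_a)\,O,\qquad O=\sigma^3A,\qquad \hT_aO\equiv[T^a,O].
\end{equation}
The flavor matrix $A$ is diagonal, and its entry $A_B$ is the strange moment of baryon $B$ in the chiral limit.
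Let $\Delta u_0$, $\Delta d_0$ and $\Delta s_0$ be the $n$th moments in the proton in that limit.
With $a_B=A_B-A_N$, SU(3) symmetry gives
\begin{equation}
\label{eq:a}
A_N=\Delta s_0,\quad a_\Xi=\Delta u_0-\Delta s_0,\quad
a_\Sigma=\Delta d_0-\Delta s_0,\quad a_\Lambda=\tfrac13(2a_\Xi-a_\Sigma).
\end{equation}
The nonsinglet part of $A$ transforms as $T^8$.
Its proton matrix element is $-a_8/3$, where $a_8=a_\Xi+a_\Sigma$.
For $n=1$ one has $a_\Xi=2F$ and $a_\Sigma=F-D$.
Reference~\cite{Wang} sets $\Delta s_0=0$, whereas we keep it general.

\subsection{Mesonic operators}

A one-meson operator is a total derivative, and a spinless meson has no helicity distribution.
Mesonic operators thus begin with three fields and first contribute at two loops, at order $m^{n+3}$.
Only $n=1$ is relevant at order $m^4$, and in that case the operator is the Noether current.
An axial source ${\cal A}_\mu$ shifts $e_\mu$ by $\cosh\Phi\,{\cal A}_\mu$, so the baryonic operator $O=X^{3e}$ is accompanied by
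\begin{equation}
\label{eq:O3}
O^e_{3\phi}=\frac23\int d^3r\,(\Phi^2\partial_3\phi)^e .
\end{equation}
The singlet current has no mesonic term at this order, and the strange current contains $-\frac2{\sqrt3}O^8_{3\phi}$.

\section{Two-loop contributions}
\label{sec:loops}

On the static baryon line, $\phi$ and $\partial_\tau\phi$ create $S$-wave mesons while $\partial_i\phi$ creates $P$-wave mesons, and contractions between the two kinds vanish.
Since $\langle\phi\,\partial_\tau\phi\rangle=0$ at equal times, a WT vertex must be contracted with the operator or with a second WT vertex, and its quartic counterpart drops out.
The two-loop graphs for Eq.~(\ref{eq:O}) therefore contain zero, two or four factors of $X$, and only the first class has WT vertices.
Together with the graphs for Eq.~(\ref{eq:O3}), these exhaust order $1/f^4$.
Baryon wave function renormalization is included throughout.

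\subsection{Double poles and double logarithms}
\label{ssec:poles}

We work in $3-2\epsilon$ spatial dimensions and use Weinberg's consistency condition~\cite{Weinberg}.
At order $m^4$ the two-loop graphs have a leading singularity $C\,m^4e^{-2\epsilon L}/\epsilon^2$, and the one-loop graphs with counterterms have $C'm^4e^{-\epsilon L}/\epsilon^2$.
No local counterterm can remove $L/\epsilon$, so $C'=-2C$.
The coefficient of $m^4L^2$ is then $2C+C'/2=C$.
Finite higher order couplings, recoil corrections and octet mass splittings enter order $m^4$ through at most one loop, and give at most one power of $L$.
The double logarithm thus follows from the double pole of the bare two-loop graphs by the substitution $-1/\epsilon\to L$, which also gives the one-loop logarithm.
We denote equality of leading poles, after this substitution, by $\doteq$.

With $\omega^2=k^2+m_a^2$, define
\begin{equation}
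\int_a=\int\frac{d^{3-2\epsilon}k}{(2\pi)^{3-2\epsilon}\,2\omega},\qquad
\int^P_a=\int_a\frac{k^2}{3\omega^2}.
\end{equation}
Expanding at large $\omega$, where $\int^\infty d\omega\,\omega^{-1-2\epsilon}$ has the pole $1/2\epsilon$, gives
\begin{equation}
\label{eq:one}
\int_a\{\omega^{-2},1,\omega^2\}\doteq\ell_a\Big\{\!-\frac2{m_a^2},1,\frac{m_a^2}4\Big\},\qquad
\int^P_a\{\omega^{-2},1,\omega^2\}\doteq\ell_a\Big\{\!-\frac2{3m_a^2},1,-\frac{m_a^2}4\Big\}.
\end{equation}
Odd powers of $\omega$, and powers below $\omega^{-2}$, have no pole.

For a two-loop integral, consider the sector $\omega_1>\omega_2$ and expand in $1/\omega_1$ until the remainder converges.
Only the term $\omega_1^{-1-2\epsilon}$ gives a pole in the first integration, namely $\omega_2^{-2\epsilon}/2\epsilon$.
The factor $\omega_2^{-2\epsilon}$ changes the pole of the second integration from $1/2\epsilon$ to $1/4\epsilon$.
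The double pole of each sector is therefore one half of the product of the two one-loop poles.
For a rational function ${\cal F}$ of $r=\omega_2/\omega_1$, with Laurent coefficients ${\cal F}^0_j$ at $r=0$ and ${\cal F}^\infty_j$ at $r=\infty$, this gives
\begin{equation}
\int_a\!\int_b{\cal F}(r)\doteq\frac12\sum_{j=0,\pm2}
\big({\cal F}^0_j+{\cal F}^\infty_j\big)\int_a\omega^{-j}\int_b\omega^{j},
\end{equation}
and likewise for $\int^P$.
With $z=r/(1+r)$, the cases we need are
\begin{subequations}
\label{eq:two}
\begin{align}
\int_a\!\int_b(1-2z)&\doteq\tfrac12(\ell_a^2-\ell_b^2),\\
\int_a\!\int_b(1-2z)^2&\doteq\ell_a\ell_b-2\ell_a^2-2\ell_b^2,\\
\int^P_a\!\!\int^P_bz&\doteq\zeta_{ab}\equiv\tfrac12\ell_a\ell_b+\tfrac1{12}(\ell_a^2-\ell_b^2),\\
\int^P_a\!\!\int^P_bz^2&\doteq\rho_{ab}\equiv\tfrac12\ell_a\ell_b+\tfrac14\ell_a^2+\tfrac1{12}\ell_b^2,\\
\int^P_a\!\!\int^P_bz(1-z)&\doteq\chi_{ab}\equiv-\tfrac16(\ell_a^2+\ell_b^2).
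\end{align}
\end{subequations}
The $P$-wave integral of $r$ has no double pole, so that of $rz=r-z$ gives $-\zeta_{ab}$.

\subsection{Tadpole and Weinberg-Tomozawa}

The one-loop tadpole from Eq.~(\ref{eq:O}) is ${\cal T}O$, with ${\cal T}=-\frac12\sum_a\ell_a\hT_a^2$.
At two loops there are the double tadpole, the tadpole with a dressed meson propagator, and two graphs with WT vertices.

In the first of these, a WT vertex at time $\tau$ is contracted with the fields in $-\frac12\phi^a\phi^b\hT_a\hT_bO$.
The contraction is $\frac i2f^{abc}T^c\,{\rm sgn}(\tau)(\omega_1-\omega_2)e^{-(\omega_1+\omega_2)|\tau|}$, and the time-ordered integral yields $\frac14[\hT_a,\hT_b]\hT_a\hT_bO\int_a\int_b(1-2z)$.
In the second, two WT vertices separated by $\tau$ are contracted with each other, giving $\frac18f^{abc}f^{abd}T^cT^d(\omega_1-\omega_2)^2e^{-(\omega_1+\omega_2)|\tau|}$.
The vertex and wave function graphs combine into $T^cOT^d-\frac12\{T^cT^d,O\}\to-\frac12\hT_c\hT_dO$, and the time integrals give $1/(\omega_1+\omega_2)^2$.
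Using Eqs.~(\ref{eq:two}), the sum of the four contributions is
\begin{align}
\label{eq:O0}
O_0\doteq\sum_{ab}\Big\{&\tfrac1{24}\ell_a\ell_b
\big(\hT_a^2\hT_b^2+\hT_a\hT_b\hT_a\hT_b+\hT_a\hT_b^2\hT_a\big)
-\tfrac12\delta_{ab}(\delta_a+\ell_a\,\delta Z_a)\hT_a^2\nonumber\\
&+\tfrac18(\ell_a^2-\ell_b^2)[\hT_a,\hT_b]\hT_a\hT_b
+\tfrac1{16}(\ell_a\ell_b-2\ell_a^2-2\ell_b^2)[\hT_a,\hT_b]^2\Big\}O .
\end{align}

\subsection{Rainbow with a tadpole}

The one-loop rainbow and wave function graphs give the familiar double commutator~\cite{FHJM}
\begin{equation}
{\cal D}O=-\tfrac12\sum_{ia}\ell_a\hX_{ia}^2O,\qquad \hX_{ia}O\equiv[X^{ia},O].
\end{equation}
A tadpole can be added to the operator, to either axial vertex, or to the meson line.
Each vertex acquires a factor $1-\frac12\delta Z_a$, and these cancel the residue of the propagator.
What remains is
\begin{equation}
\label{eq:O2}
O_2\doteq{\cal D}{\cal T}O-\tfrac12\sum_{ia}\delta_a\hX_{ia}^2O .
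\end{equation}

\subsection{Double rainbow}

For four axial vertices we use Rayleigh-Schr\"odinger perturbation theory.
Label the $P$-wave modes by $1=(i,a,\omega_1)$ and $2=(j,b,\omega_2)$, and let $\sum_1$ include $\int^P_a$.
The interaction is $\sum_1\omega_1X_1(\alpha_1+\alpha_1^\dag)$, where $\alpha_1^\dag$ creates a meson.
No other baryon has the quantum numbers of the proton, so the component of the dressed state without mesons can be normalized to the bare proton.
The one- and two-meson wave functions are then
\begin{align}
\psi_1&=-X_1-\sum_2\big(rz\,X_2X_2X_1+z\,X_2X_1X_2-r\,X_1X_2X_2\big),\\
\psi_{12}&=z\,X_2X_1+(1-z)X_1X_2,
\end{align}
where the last term in $\psi_1$ comes from the energy shift $-\sum_2\omega_2X_2X_2$.
The fourth order part of $\sum_1\psi_1^\dag O\psi_1+\frac12\sum_{12}\psi_{12}^\dag O\psi_{12}$ is
\begin{align}
\label{eq:R}
{\cal R}(O)\doteq\sum_{ia,jb}\Big\{&\rho_{ab}\,X_1X_2OX_2X_1+\chi_{ab}\,X_1X_2OX_1X_2\nonumber\\
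&+\zeta_{ab}\big[X_1O(X_2X_1X_2-X_2X_2X_1)+{\rm h.c.}\big]\Big\}.
\end{align}
Angular brackets around baryon matrices will denote bare proton matrix elements.
Dividing by the norm of the state, we obtain
\begin{equation}
\label{eq:O4}
\langle O_4\rangle\doteq\langle{\cal R}(O)\rangle-\langle O\rangle\langle{\cal R}(1)\rangle
-\sum_{ia}\ell_a\langle X_1X_1\rangle\,\langle{\cal D}O\rangle .
\end{equation}
This is also the matrix element of the nested commutators
\begin{equation}
\label{eq:comm}
O_4\doteq\sum_{ia,jb}\Big\{\frac{\ell_a\ell_b}8
\Big(\hX_1^2\hX_2^2+\big\{\hX_1,[\hX_2,[\hX_2,\hX_1]]\big\}\Big)
+\frac{\ell_a^2}{24}[\hX_2,\hX_1]\big(\hX_2\hX_1-3\hX_1\hX_2\big)\Big\}O .
\end{equation}
Indeed, expanding Eq.~(\ref{eq:comm}) gives the terms of Eq.~(\ref{eq:R}), the product $-\ell_a\ell_b\langle X_1X_1\rangle\langle X_2OX_2\rangle$, and a multiple of $\langle O\rangle$.
That multiple is fixed because both expressions vanish for $O=1$.

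\subsection{Three-meson current}

Define $R^e_{abc}=f^{abd}f^{dce}$.
Let the three mesons have flavors $a,b,c$, momenta $\bk_1+\bk_2+\bk_3=0$ and total energy $E$.
By the Jacobi identity the vertex of Eq.~(\ref{eq:O3}) is $2iV^e_3$, where
\begin{equation}
\bm V^e=R^e_{abc}\bk_1+R^e_{cba}\bk_3=R^e_{acb}\bk_1+R^e_{bca}\bk_2
\end{equation}
is symmetric in the three mesons.
We write $\int_{abc}$ for the integral over two independent momenta with weight $1/(8\omega_1\omega_2\omega_3)$.
The mesons can reach the baryon in three ways.

(i) All three end on the cubic vertex, $-\frac i2X^{id}V^d_i$.
The symmetry factor is $1/6$ and the time integral is $2/E$.
Under the flavor sum and the integral, $\bm V^e\!\cdot\!\bm V^d$ may be replaced by $3R^e_{acb}R^d_{abc}k_1^2$.

(ii) Mesons 1 and 2 end on a WT vertex at $\tau$, and meson 3 on an axial vertex $-ik_3^iX^{ic}$ at $\tau'$.
The symmetry factor is $1/2$.
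The WT contraction is odd in $\tau$, so only the part $\frac12{\rm sgn}(\tau-\tau')[T,X]$ of the time-ordered product survives.
The exponentials and the two sign functions integrate to $4/[(\omega_1+\omega_2)E]$.

(iii) The mesons end on three axial vertices at $\tau_1>\tau_2>\tau_3$.
The spin factor is $(\bm\sigma\!\cdot\!\bk_1)(\bm\sigma\!\cdot\!\bk_2)(\bm\sigma\!\cdot\!\bk_3)=-\bm\sigma\!\cdot\!(k_1^2\bk_3+k_3^2\bk_1)$, and the time integral is
\begin{equation}
\Theta=\frac2{\omega_1\omega_3}
\Big(\frac1{\omega_1+\omega_2}+\frac1{\omega_2+\omega_3}-\frac1E\Big).
\end{equation}

Including a minus sign for each baryon vertex and averaging over directions, we find
\begin{equation}
\label{eq:Om}
O^e_{3\phi}\doteq\sigma^3\sum_{abc}\Big\{
-R^e_{acb}R^d_{abc}\,G^d\big(\tfrac16I_{abc}+\tfrac23J_{abc}\big)
+\tfrac23R^e_{abc}H_{abc}\big(G^aG^bG^c+G^cG^bG^a\big)\Big\}.
\end{equation}
The integrals for the three cases are evaluated in Appendix~\ref{app:int}:
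\begin{subequations}
\label{eq:IJH}
\begin{align}
I_{abc}&=\int_{abc}\frac{2k_1^2}E
\doteq\tfrac38\big[\ell_a(\ell_a+\ell_b+\ell_c)+2\ell_b\ell_c\big],\\
J_{abc}&=\int_{abc}\frac{(\omega_1-\omega_2)\,\bk_1\!\cdot\!\bk_3}{(\omega_1+\omega_2)E}
\doteq\tfrac1{32}\big[3\ell_a^2+9\ell_b^2-\ell_c^2-6\ell_b(\ell_a+\ell_c)\big],\\
H_{abc}&=\int_{abc}\Theta\,k_1^2\,\bk_2\!\cdot\!\bk_3
\doteq\tfrac1{16}\big[9\ell_a^2-3\ell_b^2-\ell_c^2\big].
\end{align}
\end{subequations}

\section{Nonanalytic behavior}
\label{sec:NA}

\subsection{Isovector axial charge}
\label{ssec:gA}

We first test the general formulas for two flavors, with $G^a=g\tau^a/2$ and $O=X^{3e}$.
In units of $\ell_\pi^2O$, the four terms of Eq.~(\ref{eq:O0}) give $\frac5{12}-\frac76+0+\frac34=0$.
Since ${\cal T}O=-\ell_\pi O$ and ${\cal D}O=-2g^2\ell_\pi O$, Eq.~(\ref{eq:O2}) gives $2g^2-g^2$.
The three terms of Eq.~(\ref{eq:comm}) give $(2+4-2)g^4$.
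In Eq.~(\ref{eq:Om}) we have $R^e_{acb}R^d_{abc}=2\delta^{ed}$ and $R^e_{abc}G^aG^bG^c=-g^2G^e$, so the three graphs give $-\frac58+\frac1{24}-\frac5{12}g^2$.
The leading logarithms are therefore
\begin{equation}
g_A=g\Big[1-(1+2g^2)\ell_\pi
+\big(-\tfrac7{12}+\tfrac7{12}g^2+4g^4\big)\ell_\pi^2+\cdots\Big].
\end{equation}
The coefficient of $m_\pi^4\log^2(m_\pi/\mu)/(4\pi f)^4$ is $-\frac73g(1-g^2)+16g^5$.
This agrees term by term with Eq.~(30) of Ref.~\cite{BGGM}, which was obtained from covariant two-loop diagrams.

\subsection{Strange quark moments}

The chiral expansion of the strange moments has the form
\begin{equation}
\label{eq:exp}
\langle x^{n-1}\rangle_{\Delta s}=\Delta s_0+\Delta S^{(n-1)}_{\rm LNA}
+b_2m^2+b_3m^3+\Delta S^{(n-1)}_{\rm DL}+{\cal O}(m^4L).
\end{equation}
The coefficients $b_2$ and $b_3$ depend on higher order couplings and mass ratios but not on $L$, and $\Delta S_{\rm DL}\propto m^4L^2$ is the double logarithm.
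We define
\begin{equation}
{\cal Y}=c_\Lambda a_\Lambda+c_\Sigma a_\Sigma,\qquad
{\cal N}=c_\pi\ell_\pi+(c_\Lambda+c_\Sigma)\ell_K+c_\eta\ell_\eta,
\end{equation}
and let ${\cal N}_\delta$ be ${\cal N}$ with $\ell_a\to\delta_a$.
From $\sigma^i\sigma^3\sigma^i=-\sigma^3$ one has $\langle{\cal D}O\rangle=-\ell_K{\cal Y}-4{\cal N}\Delta s_0$, while ${\cal T}$ multiplies the nonsinglet part of $O$ by $-\frac32\ell_K$.
Hence
\begin{equation}
\label{eq:LNA}
\Delta S^{(n-1)}_{\rm LNA}=\big(\tfrac12a_8-{\cal Y}\big)\ell_K-4{\cal N}\Delta s_0 .
\end{equation}

We next apply Eq.~(\ref{eq:O0}) to $T^8$, summing $a$ and $b$ over isospin multiplets.
The products $\hT_a^2\hT_b^2$ and $\hT_a\hT_b\hT_a\hT_b$ give $9$ and $\frac92$ for two kaons, and zero otherwise.
The product $\hT_a\hT_b^2\hT_a$ requires $a=K$, and gives $\frac94,\frac92,\frac94$ for $b=\pi,K,\eta$.
The nonsinglet part of $O$ is thus multiplied by
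\begin{align}
\label{eq:kappa}
\kappa&=\tfrac{27}{16}\ell_K^2-\tfrac9{16}\ell_K(\ell_\pi+\ell_\eta)
+\tfrac9{32}(\ell_\pi^2+\ell_\eta^2)-\tfrac12\ell_K\ell_\eta\nonumber\\
&=\tfrac{37}{48}\ell_K^2-\tfrac{11}{24}\ell_K\ell_\pi+\tfrac5{16}\ell_\pi^2 .
\end{align}

For the double rainbow, consider the sequence in which the proton emits a meson of multiplet $P$ to become $B$, and then one of multiplet $Q$ to become $B'$.
With projectors $\Pi_B$, the direct and crossed flavor weights are
\begin{equation}
\label{eq:W}
W=\sum_{a\in P,\,b\in Q}\langle G^a\Pi_BG^b\Pi_{B'}G^bG^a\rangle,\qquad
W^\times=\sum_{a\in P,\,b\in Q}\langle G^a\Pi_BG^b\Pi_{B'}G^aG^b\rangle .
\end{equation}
They are derived in Appendix~\ref{app:flavor} and listed in Table~\ref{tab:W}.
The four products in Eq.~(\ref{eq:R}), in the order written, have spin factors $(1,5,1,-3)$ for $O\propto\sigma^3$ and $(9,-3,-3,9)$ for $O=1$.
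Equation~(\ref{eq:O4}) becomes
\begin{align}
\label{eq:P}
\langle O_4\rangle\doteq{}&\sum_{PQBB'}\Big\{W\rho_{PQ}\,(a_{B'}-8\Delta s_0)
+W^\times\chi_{PQ}\,(5a_{B'}+8\Delta s_0)\nonumber\\
&\qquad\quad+(6W+2W^\times)\,\zeta_{PQ}\,(a_B+4\Delta s_0)\Big\}
+3{\cal N}\big(\ell_K{\cal Y}+4{\cal N}\Delta s_0\big)\nonumber\\
\equiv{}&\;{\cal P}_\Lambda a_\Lambda+{\cal P}_\Sigma a_\Sigma
+{\cal P}_\Xi a_\Xi+{\cal P}_0\,\Delta s_0 .
\end{align}
Eliminating $\ell_\eta$ gives the polynomials ${\cal P}$ in Table~\ref{tab:P}.
For equal meson masses the singlet coefficient ${\cal P}_0$ must be the same for $N$ and $\Xi$, and hence even in $F$.
The sum of its three rows satisfies this check.

\begin{table}[t]
\caption{\label{tab:W}Flavor weights of Eq.~(\ref{eq:W}).}
\begin{ruledtabular}
\begin{tabular}{cccc}
$PQ$ & $BB'$ & $144\,W$ & $144\,W^\times$\\ \hline
$\pi\pi$ & $NN$ & $81g_\pi^4$ & $-27g_\pi^4$\\
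$\pi\eta$, $\eta\pi$ (each) & $NN$ & $9g_\pi^2g_\eta^2$ & $9g_\pi^2g_\eta^2$\\
$\eta\eta$ & $NN$ & $g_\eta^4$ & $g_\eta^4$\\
$\pi K$ & $N\Lambda$ & $9g_\pi^2g_\Lambda^2$ & $-18Dg_\pi g_\Lambda g_\Sigma$\\
$\pi K$ & $N\Sigma$ & $81g_\pi^2g_\Sigma^2$ & $108Fg_\pi g_\Sigma^2-18Dg_\pi g_\Lambda g_\Sigma$\\
$\eta K$ & $N\Lambda$ & $g_\eta^2g_\Lambda^2$ & $-2Dg_\eta g_\Lambda^2$\\
$\eta K$ & $N\Sigma$ & $9g_\eta^2g_\Sigma^2$ & $18Dg_\eta g_\Sigma^2$\\
$K\pi$ & $\Lambda\Sigma$ & $12D^2g_\Lambda^2$ & $-18Dg_\pi g_\Lambda g_\Sigma$\\
$K\pi$ & $\Sigma\Lambda$ & $36D^2g_\Sigma^2$ & $-18Dg_\pi g_\Lambda g_\Sigma$\\
$K\pi$ & $\Sigma\Sigma$ & $216F^2g_\Sigma^2$ & $108Fg_\pi g_\Sigma^2$\\
$K\eta$ & $\Lambda\Lambda$ & $4D^2g_\Lambda^2$ & $-2Dg_\eta g_\Lambda^2$\\
$K\eta$ & $\Sigma\Sigma$ & $36D^2g_\Sigma^2$ & $18Dg_\eta g_\Sigma^2$\\
$KK$ & $\Lambda N$ & $2g_\Lambda^4$ & $0$\\
$KK$ & $\Sigma N$ & $54g_\Sigma^4$ & $0$\\
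$KK$ & $\Lambda\Xi$ & $2g_\Lambda^2g_\eta^2$ & $g_\Lambda^2g_\eta^2-9g_\pi g_\eta g_\Lambda g_\Sigma$\\
$KK$ & $\Sigma\Xi$ & $54g_\pi^2g_\Sigma^2$ & $-27g_\pi^2g_\Sigma^2-9g_\pi g_\eta g_\Lambda g_\Sigma$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{\label{tab:P}Coefficients of $7776\,{\cal P}$ in Eq.~(\ref{eq:P}). Each entry multiplies the logarithms of its row and the couplings of its column.}
\begin{ruledtabular}
\begin{tabular}{ccrrrrr}
 & & $D^4$ & $D^3F$ & $D^2F^2$ & $DF^3$ & $F^4$\\ \hline
${\cal P}_\Lambda$ & $\ell_K^2$ & $6037$ & $22284$ & $21870$ & $41580$ & $110565$\\
 & $\ell_K\ell_\pi$ & $3538$ & $19800$ & $55404$ & $39960$ & $9234$\\
 & $\ell_\pi^2$ & $1711$ & $3924$ & $-1782$ & $-1836$ & $1215$\\ \hline
${\cal P}_\Sigma$ & $\ell_K^2$ & $49005$ & $-142020$ & $214542$ & $-188676$ & $69741$\\
 & $\ell_K\ell_\pi$ & $17010$ & $7992$ & $-11124$ & $-64584$ & $55890$\\
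 & $\ell_\pi^2$ & $2079$ & $-3996$ & $2970$ & $14148$ & $-14337$\\ \hline
${\cal P}_\Xi$ & $\ell_K^2$ & $3240$ & $0$ & $6480$ & $0$ & $-9720$\\ \hline
${\cal P}_0$ & $\ell_K^2$ & $117472$ & $-378240$ & $896832$ & $-1026432$ & $764640$\\
 & $\ell_K\ell_\pi$ & $187072$ & $42240$ & $-31104$ & $808704$ & $554688$\\
 & $\ell_\pi^2$ & $61216$ & $336000$ & $430272$ & $217728$ & $-59616$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the three-meson term, $R^8_{abc}$ is nonzero only for two kaons $k,k'$ and one meson $q$ of multiplet $Q=\pi$ or $\eta$.
Its components are $R^8_{kqk'}=-R^8_{qkk'}=M^q_{kk'}$ and $R^8_{kk'q}=0$.
Here $M^q$ is the symmetric matrix of $\hT_q\hT_8$ on the kaons, with $\sum_{q\in Q}{\rm tr}(M^q)^2=\frac94$ for either multiplet.
Multiplying Eq.~(\ref{eq:Om}) by $-2/\sqrt3$ gives
\begin{equation}
\label{eq:M}
{\cal M}=\sum_{Q=\pi,\eta}\Big\{g_\eta\big(\tfrac18\ell_K^2+\tfrac3{32}\ell_Q^2\big)
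+\xi_Q\big(\tfrac23\ell_K^2-\tfrac14\ell_Q^2\big)
+\nu_Q\big(\tfrac13\ell_K^2-\tfrac34\ell_Q^2\big)\Big\}.
\end{equation}
The constants $\xi_Q$ and $\nu_Q$ are $-\frac2{\sqrt3}\sum M^q_{kk'}$ times $\langle G^kG^qG^{k'}\rangle$ and $\langle G^kG^{k'}G^q\rangle$, respectively.
From Appendix~\ref{app:flavor},
\begin{equation}
\label{eq:xinu}
\begin{aligned}
\xi_\pi&=\tfrac14g_\Sigma(Dg_\Lambda+3Fg_\Sigma),&\qquad
\nu_\pi&=-\tfrac1{16}g_\pi(g_\Lambda^2-3g_\Sigma^2),\\
\xi_\eta&=\tfrac13D^2g_\eta,&
\nu_\eta&=-\tfrac1{48}g_\eta(g_\Lambda^2+9g_\Sigma^2).
\end{aligned}
\end{equation}

Adding the matrix element of Eq.~(\ref{eq:O2}) to these contributions, we obtain the main result, valid for every $n\geq1$:
\begin{equation}
\label{eq:main}
\boxed{\begin{aligned}
\Delta S^{(n-1)}_{\rm DL}={}&-\big(\tfrac13\kappa+2\ell_K{\cal N}\big)a_8
+\big(\tfrac32\ell_K^2-\delta_K\big){\cal Y}
+\big({\cal P}_0-4{\cal N}_\delta\big)\Delta s_0\\
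&+{\cal P}_\Lambda a_\Lambda+{\cal P}_\Sigma a_\Sigma+{\cal P}_\Xi a_\Xi
+\delta_{n1}{\cal M}.
\end{aligned}}
\end{equation}
For $n\geq2$ the coefficients do not depend on $n$.
Equation~(\ref{eq:main}) without ${\cal M}$ therefore holds, in the sense of moments, for the functions $x\Delta s(x)$ and $x\Delta\bar s(x)$ separately, with the quark or antiquark distributions inserted in Eq.~(\ref{eq:a}).
The term ${\cal M}$ is the helicity carried by the mesons.
Their momentum fraction vanishes in the chiral limit, which is why it appears only for $n=1$.

As an explicit case, take $n=1$, $\Delta s_0=0$ and $m_\pi=0$.
Then
\begin{align}
\Delta S^{(0)}_{\rm LNA}=\ell_K\Big[&\tfrac12(3F-D)
+\tfrac1{18}\big(13D^3-45D^2F+27DF^2-27F^3\big)\Big],\label{eq:S1}\\
\Delta S^{(0)}_{\rm DL}=\ell_K^2\Big[&\tfrac{23}{144}(3F-D)
+\tfrac1{324}\big(341D^3-1503D^2F+3375DF^2-3861F^3\big)\nonumber\\
&+\tfrac1{11664}\big(-70489D^5+316455D^4F-490482D^3F^2\nonumber\\
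&\qquad\qquad+677862D^2F^3-269973DF^4+241299F^5\big)\Big].\label{eq:S2}
\end{align}

The one-loop term, Eq.~(\ref{eq:S1}), is not new, and agrees with the result of Savage and Walden~\cite{SW} when the decuplet is integrated out.
It differs from the final expression in Ref.~\cite{Wang}, whose cubic part is $\frac59D^3+3DF(D-F)$, although the separate octet and tadpole terms given there agree with Eq.~(\ref{eq:LNA}).
There are two differences.
First, that expression lacks the term $-\frac32F^3$ produced by its octet sum at $D=0$, where its decuplet coupling vanishes.
Second, it retains decuplet terms of order $m^2L$ at fixed $\Delta_T$.
The static decuplet integrals are $\int^P\omega/(\omega+\Delta_T)$ and $\int^P\omega^2/(\omega+\Delta_T)^2$, and their nonanalytic parts begin only at $m^3/\Delta_T$ and $m^4L/\Delta_T^2$.

\subsection{Fixed strange quark mass and degenerate decuplet}
\label{ssec:other}

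If $m_s$ is held fixed while $m_\pi\to0$, the strange operator is a singlet of the two-flavor theory.
Then $O\propto\sigma^3$, $\hT_aO=0$, and there is no mesonic term at order $m_\pi^4$.
One finds ${\cal D}O=-3g^2\ell_\pi O$.
In units of $\ell_\pi^2O$, Eq.~(\ref{eq:O2}) gives $-\frac32g^2$ and Eq.~(\ref{eq:comm}) gives $(\frac92+6-1)g^4$.
The leading logarithms for all $n\geq1$ are
\begin{equation}
\label{eq:su2}
\langle x^{n-1}\rangle_{\Delta s}=\langle x^{n-1}\rangle_{\Delta s}\big|_{m_\pi=0}
\Big[1-3g^2\ell_\pi+\tfrac12g^2(19g^2-3)\,\ell_\pi^2+\cdots\Big].
\end{equation}
This extends the one-loop logarithm of Ref.~\cite{CS}, and does not rely on an expansion in $m_K$.

We can also keep the decuplet explicitly, with $\Delta_T=0$ and SU(6) couplings.
The operators $T^a$, $X^{ia}=D\sum\sigma^iT^a$ and, for $n=1$ and $\Delta s_0=0$, $O=D\sum\sigma^3\,{\rm diag}(0,0,1)$ are then sums over three quarks.
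Equations~(\ref{eq:O0}), (\ref{eq:O2}) and (\ref{eq:comm}) did not use the value of the baryon spin.
Being nested commutators, they reduce to their values for a single quark, as do the three-meson graphs (i) and (ii).
In graph (iii), if the mesons do not all end on the same quark, the time integrals sum to a multiple of $1/(\omega_1\omega_2\omega_3)$, which gives no double pole (Appendix~\ref{app:int}).

We may therefore apply Eqs.~(\ref{eq:P})--(\ref{eq:main}) to one light quark, with the $s$ quark in place of the hyperons.
The inputs are $a_s=a_8=g_\eta=D$, $c_s=D^2/2$, $c_\eta=D^2/12$ and $(\xi_\pi,\nu_\pi,\xi_\eta,\nu_\eta)=D^3(0,-\frac38,\frac14,-\frac18)$.
The weights $(W,W^\times)/D^4$ are $(\frac38,0)$, $(\frac1{24},-\frac1{12})$, $(\frac16,-\frac1{12})$ and $(\frac12,0)$ for $PQ=\pi K$, $\eta K$, $K\eta$ and $KK$.
For $m_\pi=0$ the result is
\begin{equation}
\label{eq:su6}
\Big[\Delta S^{(0)}_{\rm LNA}+\Delta S^{(0)}_{\rm DL}\Big]_{\rm SU(6)}
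=\tfrac12D(1-D^2)\,\ell_K
+D\big(\tfrac{23}{144}-\tfrac{23}{36}D^2+\tfrac{57}{16}D^4\big)\ell_K^2 .
\end{equation}

\section{Numerical results}
\label{sec:num}

To indicate the size of the new terms, we substitute $D=0.80$, $F=0.46$ and $m_\pi=0$ in the closed expressions above:
\begin{align}
\Delta S^{(n-1)}_{\rm LNA}&\approx\big(0.236\,a_\Xi+0.545\,a_\Sigma-2.08\,\Delta s_0\big)\ell_K,\\
\Delta S^{(n-1)}_{\rm DL}&\approx\big(0.827\,a_\Xi-1.63\,a_\Sigma+3.60\,\Delta s_0+0.35\,\delta_{n1}\big)\ell_K^2 .
\end{align}
For $\Delta s_0=0$ we have $a_\Xi=\Delta u_0$ and $a_\Sigma=\Delta d_0$.
The opposite polarizations of $u$ and $d$ quarks thus cancel at one loop but add at two loops.
For $n=1$ the two terms are $0.03\,\ell_K$ and $1.66\,\ell_K^2$, and about one fifth of the latter is carried by the mesons.

With $m_K=495$~MeV, $f=93$~MeV and $\mu=1$~GeV, one has $\ell_K\approx-0.25$, and the two terms are about $-0.008$ and $+0.1$.
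With a degenerate decuplet and $D=0.76$, Eq.~(\ref{eq:su6}) gives about $-0.04$ and $+0.05$.
These numbers depend on $\mu$ and omit the other terms in Eq.~(\ref{eq:exp}), so they are not estimates of $\Delta s$.
They show that, in either treatment of the decuplet, the double logarithm is not a small correction to the LNA term at the physical kaon mass.
The expansion at fixed $m_s$ behaves better.
For $g=1.27$ and $m_\pi=138$~MeV, the two logarithms in Eq.~(\ref{eq:su2}) are corrections of about $27\%$ and $7\%$.

\section{Conclusion}
\label{sec:concl}

We have derived the complete two-loop leading logarithm for every moment of the strange quark helicity distribution in the proton.
It is determined by $D$, $F$, $f$ and the helicity distributions in the chiral limit, and so provides a second condition, after the LNA term, that chiral symmetry imposes on calculations of $\Delta s$.
The lowest moment includes a contribution from the three-meson axial current, which has no counterpart in one-loop convolution formulas.

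The small one-loop coefficient for the strange quark spin results from a cancellation that is not repeated at the next order.
For extrapolations of lattice data near the physical point, Eq.~(\ref{eq:su2}) should be more useful than the expansion about three massless flavors.
The single logarithms at order $m^4$, and the $x$ dependence of the mesonic term at finite meson mass, require further low-energy constants and remain to be determined.

\appendix

\section{Derivation of the three-meson integrals}
\label{app:int}

We divide the integration region into three sectors according to which momentum is smallest.
Let that meson have momentum $k$, energy $\omega$ and mass $m_{\rm soft}$.
Label the other two $j$ and $l$, and put $\Omega=\omega_j+\omega_l$ and $\overline m^2=m_j^2+m_l^2$.
Two-body phase space gives
\begin{equation}
\int\frac{d^3k_j}{(2\pi)^3\,4\omega_j\omega_l}
=\frac1{16\pi^2}\int d\Omega\,\beta\int_{-1}^1\frac{dy}2,\qquad
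\omega_j-\omega_l=\beta ky+\frac{\Omega\,(m_j^2-m_l^2)}{\Omega^2-k^2},
\end{equation}
where the phase space factor is $\beta=1-\overline m^2/\Omega^2+{\cal O}(\Omega^{-4})$.
It follows that
\begin{equation}
k_{j,l}^2=\tfrac14\Omega^2\pm\tfrac12ky\,\Omega+\tfrac14k^2y^2-\tfrac12\overline m^2+{\cal O}(1/\Omega),
\end{equation}
and the scalar products follow from $\bk_1+\bk_2+\bk_3=0$.
For the leading pole, the regulator only supplies a factor $\Omega^{-2\epsilon}$.

Let $h$ be the coefficient of $1/\Omega$ in the $y$ average of $\beta$ times the integrand.
By the sector rule of Sec.~\ref{ssec:poles}, the sector contributes $-\frac14L(4\pi)^{-2}\int_{\rm soft}h$.
Terms odd in $\omega$ have no pole in the last integration.
In particular, a polynomial in the momenta divided by $\omega_1\omega_2\omega_3$ has no double pole in any sector.

The parts of the energy factors that are even in $\omega$ are as follows.
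In every sector, $1/E\to\Omega^{-1}(1+\omega^2/\Omega^2)$.
The factor $(\omega_1-\omega_2)/[(\omega_1+\omega_2)E]$ becomes $\mp\Omega^{-1}(1+13\omega^2/\Omega^2)$ when meson 1 or 2 is soft, respectively, and $ky/\Omega^2$ when meson 3 is soft and $j=1$.
The factor $\Theta$ becomes $24/\Omega^3$ when meson 2 is soft, and $4\Omega^{-3}(-3+5ky/\Omega)$ when meson 1 or 3 is soft and $j=2$, with errors of order $\Omega^{-5}$.
The resulting values of $h$ are
\begin{equation}
\begin{array}{c|ccc}
 & \text{1 soft} & \text{2 soft} & \text{3 soft}\\ \hline
I & 2k^2 & \frac12\omega^2+\frac16k^2-\frac32\overline m^2 & \frac12\omega^2+\frac16k^2-\frac32\overline m^2\\
J & \frac12k^2 & \quad-\frac{13}4\omega^2+\frac5{12}k^2+\frac34\overline m^2\quad & -\frac16k^2\\
H & 3k^2 & -k^2 & -\frac13k^2
\end{array}
\end{equation}
By Eq.~(\ref{eq:one}), the soft integration gives a factor $\ell_{\rm soft}$ and replaces $\omega^2$ by $\frac14m_{\rm soft}^2$ and $k^2$ by $-\frac34m_{\rm soft}^2$.
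Summing each row gives Eqs.~(\ref{eq:IJH}).

\section{Derivation of the flavor factors}
\label{app:flavor}

For a traceless meson matrix $t$, the axial coupling acts on the octet as
\begin{equation}
G(t)B=g_\pi\,tB+g_\Sigma\,Bt-\tfrac23D\,{\rm tr}(tB).
\end{equation}
In terms of the matrix units $E_{\alpha\beta}$, with $i,j,k=1,2$, the nucleon is $E_{i3}$, the $\Xi$ is $E_{3i}$, and $\Lambda={\rm diag}(1,1,-2)/\sqrt6$.
The $\Sigma$ is a traceless $2\times2$ block, and a tilde denotes projection onto it.
The kaon sum is $\sum_{a\in K}T^a\otimes T^a=\frac12\sum_j(E_{j3}\otimes E_{3j}+E_{3j}\otimes E_{j3})$.
Writing $K_j=G(E_{3j})$, and $G^b=G(\tau^b/2)$ for pions, matrix multiplication gives
\begin{subequations}
\label{eq:amps}
\begin{align}
K_jE_{i3}&=-\tfrac1{\sqrt6}g_\Lambda\delta_{ij}\Lambda+g_\Sigma\widetilde{E_{ij}},\\
K_jG^bE_{i3}&=\tfrac12g_\pi\big(-\tfrac1{\sqrt6}g_\Lambda\tau^b_{ji}\Lambda
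+g_\Sigma\widetilde{\tau^bE_{ij}}\big),\\
G^bK_jE_{i3}&=-\tfrac16Dg_\Lambda\delta_{ij}\tau^b
+g_\Sigma\big(\tfrac12F[\tau^b,E_{ij}]+\tfrac1{\sqrt6}D\tau^b_{ji}\Lambda\big),\\
K_kK_jE_{i3}&=-\tfrac16g_\eta g_\Lambda\delta_{ij}E_{3k}
+g_\pi g_\Sigma\big(\delta_{ik}E_{3j}-\tfrac12\delta_{ij}E_{3k}\big).
\end{align}
\end{subequations}
In the last two lines, the terms with $g_\Lambda$ and $g_\Sigma$ proceed through an intermediate $\Lambda$ and $\Sigma$, respectively.
The $\eta$ coupling is diagonal, with $2\sqrt3\,G^8=g_\eta,-2D,2D$ on $N,\Lambda,\Sigma$.

The weights $W$ are the squared norms of these amplitudes, and the $W^\times$ are the overlaps between the two orders of emission, with a factor $\frac12$ for each kaon.
The $\pi\pi$ entry follows from $\tau^a\tau^b\tau^a=-\tau^b$.
For $KK$ with $B'=N$, the second emission has squared coupling $\frac16g_\Lambda^2$ or $\frac12g_\Sigma^2$.
The crossed weight vanishes in that case, since it would require a baryon of strangeness $+1$.
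This gives Table~\ref{tab:W}.

Finally, $M^8E_{3j}=\frac34E_{3j}$ and $M^bE_{3j}=\frac{\sqrt3}4\tau^b_{jk}E_{3k}$.
The constants in Eq.~(\ref{eq:M}) are therefore
\begin{equation}
\begin{aligned}
\xi_\pi&=-\tfrac14\tau^b_{jk}\langle K_j^\dag G^bK_k\rangle,&\qquad
\nu_\pi&=-\tfrac14\tau^b_{jk}\langle K_j^\dag K_kG^b\rangle,\\
\xi_\eta&=-\tfrac{\sqrt3}4\langle K_j^\dag G^8K_j\rangle,&
\nu_\eta&=-\tfrac{\sqrt3}4\langle K_j^\dag K_jG^8\rangle,
\end{aligned}
\end{equation}
and inserting Eqs.~(\ref{eq:amps}) gives Eq.~(\ref{eq:xinu}).

\end{document}
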